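# Static Threads in Dynamic Dependency Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the dynamic dependency pair theorem of Kop and van Raamsdonk for Algebraic Functional Systems (AFSs). In an arbitrary AFS, every minimal dynamic chain either unpacks a function from a pattern infinitely often, or contains a static chain as a subsequence. For systems that do not unpack functions, this characterises termination exactly by non-collapsing pairs. We also remove the restriction to local AFSs from the treatment of the subterm property. Tagging is sound for every set of pairs that do not unpack, and a class of algebras with no subterm property at all is sound for every AFS. Counterexamples show that the hypothesis on unpacking cannot be dropped.

## 1. Introduction

The dependency pair theorem of Arts and Giesl [2] reduces termination of a first-order rewrite system to the absence of infinite chains of function calls. The reduction is exact, and the chains are easy to analyse. One may use a dependency graph, the subterm criterion, usable rules, and orderings that ignore arguments.

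In higher-order rewriting these two advantages are divided between two methods. The *dynamic* method follows the actual computation. Kop and van Raamsdonk [9] proved it sound for all AFSs and complete for left-linear ones, and Fuhs and Kop [6] proved completeness in general. The price is the presence of *collapsing* pairs, such as $\mathsf{twice}(F,n)\leadsto F\,n$. These block the subterm criterion and usable rules. They also force a subterm property on the ordering, which [9] weakens only for *local* (left-linear and fully extended) systems. The *static* method has no collapsing pairs, but it is incomplete and applies to a restricted class of systems.

This paper shows that a single chain can be both dynamic and static. Roughly, a pair is *unpacking* if it calls or passes on a function that was matched inside a pattern or by a repeated variable. Otherwise it is *plain*. Our results hold for arbitrary AFSs.

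1. **Every minimal dynamic chain over plain pairs contains a minimal static chain as a subsequence** (Theorem 5.5). We call such a subsequence a *thread*. Static techniques therefore apply to collapsing pairs, even when other rules put the system outside the scope of the static method. If all pairs are plain, non-collapsing pairs characterise termination exactly.
2. **Tagging needs no locality for plain pairs** (Theorem 6.1).
3. **The subterm property can be dropped for all pairs** if terms are interpreted in what we call cost algebras (Theorem 6.5).

One would like the first two results without the word "plain". Both statements are then false (Examples 5.8, 5.9 and 6.2).

***Paper Setup.*** Sections 2 and 3 discuss earlier work and fix notation. Section 4 defines dynamic chains. Section 5 proves the main theorem, and Section 6 treats the subterm property. Section 7 combines the results in an algorithm.

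## 2. Background and Related Work

*This section separates the known results from the new ones.*

***Dynamic Dependency Pairs.*** The dynamic style goes back to Sakai, Watanabe and Sakabe [14]. Our starting point is [9]. Its Theorems 5.7 and 5.9 characterise termination of left-linear AFSs by minimal chains. Its Theorems 6.18 and 6.20 confine the subterm property to tagged symbols in local AFSs. Fuhs and Kop [6], building on [8], remove left-linearity from the characterisation by keeping bound variables as variables instead of replacing them by constants. We adopt that idea, and claim no novelty for Section 4 beyond a mild normalisation of chains. To our knowledge, all versions of tagging so far require left-linearity.

***Static Dependency Pairs.*** Static pairs [3, 11, 15, 7] are sound for plain function passing systems, and more generally for accessible function passing systems. They let bound variables be instantiated by terms that are never passed to them, which causes incompleteness. Completeness is known for subclasses ([9, Theorem 10.5], [6]). The framework of [6] also allows both kinds of pairs in one proof. We know of no earlier result that finds a static chain inside a given dynamic chain.

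***Sources of the Techniques.*** Labelling symbols by the step that created them is familiar from finite family developments [12]. Extracting an infinite path of back pointers from an infinite interaction has a counterpart in game semantics [5, 4]. Our proof uses Tait's computability method [16]. The exposed positions of Section 5 resemble the hidden terms of context-sensitive dependency pairs [1]. Cost algebras modify van de Pol's weakly monotonic algebras [13] by giving functions a separate cost component, as in the tuple interpretations of Kop and Vale [10]. Here costs are combined by maximum, and they measure the rank of a call instead of a number of steps.

## 3. Preliminaries

*This section recalls AFSs and introduces the running example.*

***Types and Terms.*** Types are built from base types with $\Rightarrow$. Every function symbol has a declaration $[\sigma_1\times\dots\times\sigma_k]\Rightarrow\tau$, where $\tau$ may be functional. Terms are the well-typed expressions $x$, $\lambda x.s$, $s\,t$ and $f(s_1,\dots,s_k)$, taken modulo $\alpha$-conversion. For $n\ge k$ we abbreviate $f(s_1,\dots,s_k)\,s_{k+1}\cdots s_n$ to $f\,s_1\cdots s_n$. This term has *head* $f$ and *arguments* $s_1,\dots,s_n$.

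The immediate subterms of $\lambda x.s$, $s\,t$ and $f(\vec s\,)$ are $s$; $s$ and $t$; and the $s_i$, respectively. We write $\unrhd$ for the subterm relation. Substitutions avoid capture, while contexts $C[\,]$ may capture. Bound variables are always named apart from each other and from the free variables in use.

***Rules and Rewriting.*** A rule $l\to r$ consists of terms of the same type with $l=f\,l_1\cdots l_n$ and $FV(r)\subseteq FV(l)$. Such a symbol $f$ is *defined*; all other symbols are *constructors*. An AFS is a set $\mathcal R$ of rules, possibly infinite. The relation $\to$ contracts an instance of a rule, or a $\beta$-redex, in any context. We write $\to_{in}$ for a step inside an argument of a term $f\,\vec s$.

As in [9], we assume that $\mathcal R$ is *completed*: together with $l\to\lambda x.r$ it contains $l\,x\to r$. Adding these rules does not affect termination. A term is *minimal non-terminating* (MNT) if it is non-terminating and all its strict subterms terminate. Every non-terminating term has an MNT subterm.

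**Lemma 3.1.**

1. An MNT term has the form $f\,\vec s$ with $f$ defined, or $(\lambda x.u)\,v\,\vec w$.
2. If $u$, $v$ and $\vec w$ terminate but $(\lambda x.u)\,v\,\vec w$ does not, then $u[x:=v]\,\vec w$ does not terminate.

*Proof.* (1) In a term of any other form, all steps stay inside the arguments or the body. (2) An infinite reduction eventually contracts the head redex. This gives a reduct of $u[x:=v]\,\vec w$. ∎

**Example 3.2.** The running example $\mathcal R_0$ has base types $N$ and $B$. Its constructors are $0:N$, $\mathsf s:[N]\Rightarrow N$ and $\mathsf{code}:[N\Rightarrow N]\Rightarrow N$. The symbol $\mathsf{rec}$ has declaration $[N\times B\times(N\Rightarrow B\Rightarrow B)]\Rightarrow B$, and the other defined symbols have output type $N$.

$$
\begin{array}{ll}
\mathsf{minus}(x,0)\to x & \mathsf I(0)\to 0\\
\mathsf{minus}(\mathsf s(x),\mathsf s(y))\to\mathsf{minus}(x,y) & \mathsf I(\mathsf s(n))\to\mathsf s(\mathsf{twice}(\lambda x.\mathsf I(\mathsf{minus}(x,\mathsf s(n))),n))\\
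\mathsf{minus}(x,x)\to 0 & \mathsf{twice}(F,n)\to F\,(F\,n)\\
\mathsf{rec}(0,z,G)\to z & \mathsf{run}(\mathsf{code}(F))\to F\,0\\
\mathsf{rec}(\mathsf s(n),z,G)\to G\,n\,\mathsf{rec}(n,z,G)
\end{array}
$$

The $\mathsf I$ rules are a variation on the running example of [9]. The system is not left-linear, and hence not local. It is not accessible function passing either, since $N$ occurs negatively in the argument of $\mathsf{code}$.

## 4. The Basic Dependency Pair Approach

*This section defines the dynamic chains in which we will look for threads.*

### 4.1. Dependency Pairs

**Definition 4.1 (Dependency Pairs).** A *candidate* of $r$ is a subterm of $r$ that is headed by a defined symbol, or is an application headed by an abstraction or by a free variable of $r$. The set $DP(\mathcal R)$ contains, for each rule $l\to r$:

1. the pairs $l\leadsto p$, where $p$ is a candidate of $r$ and not a strict subterm of $l$;
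2. if $r$ is neither an abstraction nor headed by a constructor, the well-typed pairs $l\,y_1\cdots y_k\leadsto r\,y_1\cdots y_k$, with $k\ge1$ and fresh variables $\vec y$.

A variable is *loose* in $l\leadsto p$ if it is free in $p$ but not in $l$.

For $\beta$-normal right-hand sides these are the pairs of [9], except that [9] replaces loose variables by constants and marks head symbols. We introduce marks only when they are needed.

**Example 4.2.** The pairs of $\mathcal R_0$ are:

$$
\begin{array}{ll}
(1)\ \mathsf{minus}(\mathsf s(x),\mathsf s(y))\leadsto\mathsf{minus}(x,y) & (6)\ \mathsf{twice}(F,n)\leadsto F\,n\\
(2)\ \mathsf I(\mathsf s(n))\leadsto\mathsf{twice}(\lambda x.\mathsf I(\mathsf{minus}(x,\mathsf s(n))),n) & (7)\ \mathsf{run}(\mathsf{code}(F))\leadsto F\,0\\
(3)\ \mathsf I(\mathsf s(n))\leadsto\mathsf I(\mathsf{minus}(x,\mathsf s(n))) & (8)\ \mathsf{rec}(\mathsf s(n),z,G)\leadsto G\,n\\
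(4)\ \mathsf I(\mathsf s(n))\leadsto\mathsf{minus}(x,\mathsf s(n)) & (9)\ \mathsf{rec}(\mathsf s(n),z,G)\leadsto G\,n\,\mathsf{rec}(n,z,G)\\
(5)\ \mathsf{twice}(F,n)\leadsto F\,(F\,n) & (10)\ \mathsf{rec}(\mathsf s(n),z,G)\leadsto\mathsf{rec}(n,z,G)
\end{array}
$$

### 4.2. Dependency Chains

A variable is *plain in* $l=f\,l_1\cdots l_n$ if it is one of the $l_j$ and has no other occurrence in $l$. An argument matched by a plain variable never has to be reduced before the rule is applied. We build this into the definition of a chain.

**Definition 4.3 (Chain).** A *chain over* $P\subseteq DP(\mathcal R)$ is an infinite sequence of terms $t_0,t_1,\dots$ in which each step $i$ has one of three forms.

- **Pair step.** There are a pair $\rho_i=(l\leadsto p)\in P$ with $l=f\,l_1\cdots l_n$ and a substitution $\gamma_i$ on $FV(l)$ such that $t_i=f\,s_1\cdots s_n$ and $t_{i+1}=p\gamma_i$. Moreover $s_j\to^*l_j\gamma_i$ for all $j$, and $s_j=l_j\gamma_i$ whenever $l_j$ is a plain variable.
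- **Step $\beta_1$.** $t_i=(\lambda x.u)\,v\,\vec w$ with $\vec w$ non-empty, and $t_{i+1}=u[x:=v]\,\vec w$.
- **Step $\beta_2$.** $t_i=(\lambda x.u)\,v$ and $t_{i+1}=w[x:=v]$, where $u\unrhd w$, $x\in FV(w)$ and $w\ne x$.

Variables that become free in a step are fresh. These are the loose variables in a pair step, and the variables bound in $u$ above $w$ in a $\beta_2$ step. The chain is *minimal* if the strict subterms of every $t_i$ terminate.

**Theorem 4.4** (cf. [9, 6]). If there is a chain, then all its terms are non-terminating. If $\mathcal R$ is non-terminating, then it has a minimal chain.

*Proof.* In each kind of step $t_i\to^+C[t_{i+1}]$ for some context $C$. This proves the first claim. For the second, it suffices to find a step from any MNT term $t$ to an MNT term.

Let $t=(\lambda x.u)\,v\,\vec w$. By Lemma 3.1, $u[x:=v]\,\vec w$ is non-terminating. If $\vec w$ is non-empty, this term is MNT, because its immediate subterms are reducts of those of $t$. Otherwise, let $w$ be a smallest subterm of $u$ with $w[x:=v]$ non-terminating. Since $u$ and $v$ terminate, $x\in FV(w)$ and $w\neq x$. Hence $w[x:=v]$ is MNT.

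Let $t=f\,s_1\cdots s_n$. An infinite reduction from $t$ eventually uses a rule $l\to r$ at the head, say with $l=f\,l_1\cdots l_m$ and substitution $\gamma'$. Define $\gamma(l_j)=s_j$ for each plain variable $l_j$, and let $\gamma$ agree with $\gamma'$ elsewhere. Then:

$$
\begin{array}{l}
s_j\to^*l_j\gamma\text{ for }j\le m,\text{ with equality for plain variables, and}\\
t'=(r\gamma)\,s_{m+1}\cdots s_n\text{ is non-terminating.}
\end{array}\tag{$*$}
$$

The last claim holds because $t'$ reduces to the result of the original head step. Choose a rule and a substitution satisfying $(*)$ with $m$ maximal.

Suppose $m<n$. Then $r\gamma$ terminates, being a reduct of the strict subterm $f\,s_1\cdots s_m$. If $r=\lambda x.r'$, Lemma 3.1 shows that the rule $l\,x\to r'$ satisfies $(*)$, against maximality. So $r$ is not an abstraction. The immediate subterms of $t'$ are reducts of those of $t$, so $t'$ is MNT. In particular $r$ is not headed by a constructor. A pair of the second kind leads from $t$ to $t'$.

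Suppose $m=n$. Let $p$ be a smallest subterm of $r$ with $p\gamma$ non-terminating. The strict subterms of $l\gamma$ terminate, so $p$ is neither a variable nor a strict subterm of $l$. Hence $p\gamma$ is MNT, and by Lemma 3.1 $p$ is a candidate. The pair $l\leadsto p$ leads from $t$ to $p\gamma$. ∎

## 5. Static Threads

*This section shows that a minimal chain over plain pairs contains a static chain, and that plainness is needed.*

### 5.1. Intuition

Suppose that a chain for $\mathcal R_0$ uses pair (2), then pair (6), then a $\beta$-step, and arrives at a term headed by $\mathsf I$. This occurrence of $\mathsf I$ was written by the first of the three steps. The other two only carried it along and instantiated $x$. So we can link each call in a chain to the step that wrote its head symbol. An infinite path of links is a static chain.

If there is no such path, the chain behaves like a run of a simply typed program without recursion, and must be finite. The argument requires that no function is taken out of a pattern, because such a function may have been written during the reduction of an argument.

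### 5.2. Plain Pairs and Threads

**Definition 5.1 (Plain Pairs).** Let $l\leadsto p$ be a dependency pair. An occurrence of a strict subterm $w$ in $p$ is *inert* if $w$ has base type and no free variable of $w$ is bound in $p$. A position of $p$ is *exposed* if it is not within an inert occurrence. The pair is *plain* if every variable of $l$ with an exposed occurrence in $p$ is plain in $l$. Otherwise it is *unpacking*.

Variables of base type are never an obstacle, since their free occurrences are inert. So all pairs are plain if every functional variable of a right-hand side is plain in the corresponding left-hand side.

**Definition 5.2 (Static Pairs).** Let $\rho=(l\leadsto p)$. For each exposed occurrence of a defined symbol $g$ in $p$, let $g\,w_1\cdots w_k$ be the largest subterm that it heads. The set $S(\rho)$ contains all well-formed pairs

$$l\leadsto g\,w_1\cdots w_n\quad(n\le k)\qquad\text{and}\qquad l\leadsto g\,w_1\cdots w_k\,\vec z\quad(\vec z\text{ fresh variables}).$$

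Put $S(P)=\bigcup_{\rho\in P}S(\rho)$.

None of these pairs is collapsing. If all symbols have base output types, they are among the usual static dependency pairs.

**Example 5.3.** In Example 4.2 only pair (7) is unpacking. Pairs (5) to (9) have no static pairs. Pair (2) has three: itself, and the pairs written as (3) and (4).

**Definition 5.4 (Static Chains and Threads).** A *static chain* over $S$ is an infinite sequence of pairs $l_n\leadsto q_n$ in $S$ and substitutions $\eta_n$, such that $q_n\eta_n\to_{in}^*l_{n+1}\eta_{n+1}$ for all $n$. Here $\eta_n$ may instantiate all variables of $q_n$. The static chain is

- *minimal* if the strict subterms of every $q_n\eta_n$ terminate;
- *realised* if for every $n$ there is a context $C$ with $l_n\eta_n\to^+C[q_n\eta_n]$.

A *thread* of a chain $t_0,t_1,\dots$ is an infinite sequence of pair steps $i_0<i_1<\cdots$, together with pairs $l_n\leadsto q_n$ in $S(\rho_{i_n})$ and extensions $\eta_n$ of $\gamma_{i_n}$, such that $q_n\eta_n=t_{i_{n+1}}$.

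A thread is a realised static chain, and it is minimal if the chain is.

**Theorem 5.5.** Let $\mathcal R$ be an arbitrary AFS.

1. Every minimal chain over plain pairs has a thread.
2. $\mathcal R$ is non-terminating if and only if it has a minimal chain that has a thread or uses unpacking pairs infinitely often.
3. If all pairs of $\mathcal R$ are plain, then $\mathcal R$ is non-terminating if and only if there is a realised static chain over $S(DP(\mathcal R))$. This static chain can be taken minimal.

### 5.3. Skeletons

Fix a minimal chain $t_0,t_1,\dots$ over plain pairs. We record which step wrote each symbol, and cut out the inert parts.

A *label* is a copy of a function symbol, treated as a curried constant. Each label has a *birth* in $\{-1\}\cup\mathbb N$. A *skeleton* is a simply typed $\lambda$-term over labels. We write $\overline K$ for the skeleton $K$ with each label replaced by its symbol.

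We construct skeletons $K_i$ and a substitution $\theta$ such that

$$t_i=\overline{K_i}\,\theta. \tag{$\dagger$}$$

The domain of $\theta$ consists of new variables of base type, called *placeholders*, and $\theta$ maps them to terminating terms. The head of $K_i$ is then never a placeholder, since $t_i$ is non-terminating by Theorem 4.4.

Let $K_0$ be $t_0$ with a separate label of birth $-1$ at each symbol occurrence. Given $K_i$, proceed as follows.

*Pair step*, with $\rho_i=(l\leadsto p)$ and $l=f\,l_1\cdots l_n$. By $(\dagger)$, $K_i=a_i\,s_1'\cdots s_n'$ for a label $a_i$, and $\overline{s_j'}\theta=s_j$. Obtain $e_i$ from $p$ in two stages.

- Replace each outermost inert occurrence $w$ by a new placeholder $z$, and put $\theta(z)=w\gamma_i$. This is a strict subterm of $t_{i+1}$, so it terminates.
- Give each remaining symbol occurrence a new label of birth $i$.

Since $\rho_i$ is plain, each free variable of $e_i$ is plain in $l$, loose, or a new placeholder. Let $\kappa_i$ map each plain variable $l_j$ to $s_j'$, and put $K_{i+1}=e_i\kappa_i$. For such $l_j$ we have $\overline{s_j'}\theta=s_j=\gamma_i(l_j)$. Hence $\overline{K_{i+1}}\theta=p\gamma_i=t_{i+1}$.

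*Step $\beta_1$.* Here $K_i=(\lambda x.u')\,v'\,\vec w'$. Put $K_{i+1}=u'[x:=v']\,\vec w'$.

*Step $\beta_2$.* Here $K_i=(\lambda x.u')\,v'$. The chosen subterm $w$ of $\overline{u'}\theta$ contains $x$, so it does not lie within the instance of a placeholder. Thus $w=\overline{w'}\theta$ for a subterm $w'$ of $u'$ that contains $x$. Put $K_{i+1}=w'[x:=v']$.

We say that $m$ *creates* the pair step $j$ if the label $a_j$ has birth $m$. In that case $m<j$.

**Lemma 5.6.** If $m\ge0$ creates $j$, then $t_j=q\eta$ for some pair $l\leadsto q$ in $S(\rho_m)$ and some extension $\eta$ of $\gamma_m$.

*Proof.* Let $a=a_j$, and let $E$ be the largest subterm of $e_m$ headed by $a$. An *$E$-instance* is a term $E\kappa_m\xi$, where $\xi$ substitutes only for variables bound in $e_m$.

We claim that for $i>m$, every occurrence of $a$ in $K_i$ heads a subterm that is an $E$-instance. The one permitted exception is the head of $K_i$ itself, which may have lost some final arguments. The claim holds for $K_{m+1}=e_m\kappa_m$, since $a$ is new. Suppose it holds for $K_i$.

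- In a pair step the head of $K_i$ disappears. Its arguments are discarded or copied whole, and $a$ does not occur in $e_i$.
- In a $\beta$-step the head of $K_i$ is an abstraction, so the exception does not arise. The arguments are discarded or copied whole. The substitution $[x:=v']$ turns an $E$-instance in $u'$ into another $E$-instance, because $x$ is not free in $K_{m+1}$. Passing to the subterm $w'$ can remove arguments only from the head of the new term.

This proves the claim. So $K_j$ is an $E$-instance, possibly with final arguments removed or added.

Let $g\,w_1\cdots w_k$ be the subterm of the right-hand side of $\rho_m$ that corresponds to $E$. Its head is exposed, and it is defined because $j$ is a pair step. Erasing labels and applying $\theta$ turns $E\kappa_m\xi$ into $(g\,w_1\cdots w_k)(\gamma_m\cup\delta)$, where $\delta(y)=\overline{\xi(y)}\theta$. Here we use that no variable in the domain of $\xi$ is free in an inert occurrence. Definition 5.2 covers both the removal and the addition of final arguments. ∎

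**Lemma 5.7.** There is an infinite sequence of pair steps in which each creates the next.

*Proof.* Suppose not. Then we may use well-founded induction on births, assuming a statement for all steps that $m$ creates when we prove it for $m$.

We define a rewrite system $\mathcal Q$ on skeletons. For each pair step $j$, with left-hand side $f\,l_1\cdots l_n$, it has the rule

$$a_j\,X_1\cdots X_n\ \to\ d_j\,(\lambda\vec y.\,e_j).$$

Here $X_h=l_h$ if $l_h$ is a plain variable, and $X_h$ is fresh otherwise. The list $\vec y$ consists of the loose variables and placeholders of $e_j$. The constant $d_j$ is new, has no rules, and has the type that makes the rule well-typed.

At a pair step, $K_j$ rewrites to $d_j\,(\lambda\vec y.K_{j+1})$. At a $\beta$-step, $K_{j+1}$ is a subterm of a $\beta$-reduct of $K_j$. Hence $K_0$ is non-terminating under $\mathcal Q$ together with $\beta$.

Define computability for this relation as in [16]. A term of base type is computable if it terminates. A term $s$ of functional type is computable if $s\,t$ is computable for all computable $t$. Since all left-hand sides are headed by constants, the usual facts hold:

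- (a) Computable terms terminate, and their reducts are computable. Variables and constants without rules are computable.
- (b) If all constants in $s$ are computable, then so is every instance of $s$ by computable terms.

Fact (a) follows by induction on types. Fact (b) follows by induction on $s$, using Lemma 3.1(2) for abstractions.

We show by induction on $m$ that every label $a$ of birth $m$ is computable. Let $\vec s$ be computable, with $a\,\vec s$ of base type. By an inner induction on the reductions of $\vec s$, we show that every one-step reduct of $a\,\vec s$ terminates. A step inside $\vec s$ is covered by the inner hypothesis and (a). Any other step gives

$$\bigl(d_j\,(\lambda\vec y.e_j)\bigr)[X_1:=s_1,\dots,X_n:=s_n]\ s_{n+1}\cdots s_{k}$$

for some $j$ with $a_j=a$, where $k$ is the length of $\vec s$. Then $m$ creates $j$. All labels of $e_j$ have birth $j$, so they are computable by the outer hypothesis. By (a) and (b), the reduct terminates.

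Thus all labels are computable. By (a) and (b), $K_0$ terminates, which is a contradiction. ∎

*Proof of Theorem 5.5.* (1) By Lemma 5.6, the sequence given by Lemma 5.7 is a thread.

(2) A chain implies non-termination by Theorem 4.4. Conversely, that theorem provides a minimal chain. If it uses unpacking pairs only finitely often, apply (1) to a tail.

(3) If $\mathcal R$ is non-terminating, (2) provides a thread, which is a minimal realised static chain. Conversely, a realised static chain gives $l_n\eta_n\to^+C_n[l_{n+1}\eta_{n+1}]$ for all $n$, and hence an infinite reduction. ∎

### 5.4. Plainness Is Needed

A variable can fail to be plain by being repeated or by lying inside a pattern. Either failure can invalidate parts (1) and (3) of Theorem 5.5.

**Example 5.8.** Consider the following rules, with one base type.

$$\mathsf f(F,F)\to F\,\mathsf a\qquad \mathsf k(\mathsf a)\to\mathsf f(\lambda x.\mathsf g(x),\lambda x.\mathsf h(x))\qquad \mathsf g(x)\to\mathsf k(x)\qquad \mathsf h(x)\to\mathsf k(x)$$

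There is a loop $\mathsf k(\mathsf a)\to^+\mathsf f(\lambda x.\mathsf k(x),\lambda x.\mathsf k(x))\to^+\mathsf k(\mathsf a)$. The pair for $\mathsf f$ has no static pairs. So every static chain passes from $\mathsf k(\mathsf a)$ to $\mathsf g(t)$ or $\mathsf h(t)$ for some $t$ with $t\to^*\mathsf a$. But in the reducts of $\mathsf k(\mathsf a)$, the symbols $\mathsf g$ and $\mathsf h$ are applied only to variables. Hence no static chain is realised.

**Example 5.9.** Let $\mathsf{box}:[o\Rightarrow o]\Rightarrow b$, where $o$ and $b$ are distinct base types, and consider

$$\mathsf g(\mathsf{box}(F))\to F\,\mathsf a\qquad \mathsf k(\mathsf a)\to\mathsf g(\mathsf w)\qquad \mathsf w\to\mathsf{box}(\lambda x.\mathsf k(x)).$$

Again $\mathsf k(\mathsf a)\to^+\mathsf k(\mathsf a)$. Every static chain passes from $\mathsf w$ to $\mathsf k(t)$ for some $t$ with $t\to^*\mathsf a$. The only proper reduct of $\mathsf w$ is $\mathsf{box}(\lambda x.\mathsf k(x))$, so no static chain is realised. This system is local and accessible function passing. The exact characterisation therefore does not extend even to that class.

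## 6. The Subterm Property without Locality

*This section extends tagging to plain pairs in any AFS, shows that it fails for unpacking pairs, and gives algebras that cover all pairs.*

### 6.1. Tagging

We recall the following notions from [9]. Each symbol $f$ has a tagged copy $f^-$, and each defined symbol has a marked copy $f^\sharp$. The term $s^\sharp$ is $f^\sharp(\vec s\,)$ if $s=f(\vec s\,)$ with $f$ defined, and is $s$ otherwise. The term $\mathrm{tag}(s)$ has $f^-$ in place of $f$ in each subterm $f(\vec s\,)$ with a free variable that is bound in $s$. We use two facts [9, Lemmas 6.7 and 6.8]:

- (T1) $\mathrm{tag}(s\gamma)=\mathrm{tag}(s)\gamma'$, where $\gamma'(x)=\mathrm{tag}(\gamma(x))$.
- (T2) Contracting the head redex of $\mathrm{tag}((\lambda x.u)\,v)$ and removing some tags gives $\mathrm{tag}(u[x:=v])$.

A *reduction triple* consists of a quasi-order $\succeq$, a monotonic subrelation $\succeq_1$ of $\succeq$ that contains $\beta$, and a well-founded order $\succ$ compatible with $\succeq$. All three are closed under substitution. We write $p^{\mathsf c}$ for $p$ with its loose variables replaced by constants $\mathsf c_\sigma$.

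**Theorem 6.1.** Let $\mathcal R$ be an arbitrary AFS and $P=P_1\uplus P_2$ a set of plain pairs. Suppose that a reduction triple satisfies:

1. $l\succeq_1r$ for all rules, and $f^-(\vec x)\succeq_1f(\vec x)$ for all symbols;
2. $l^\sharp\succ\mathrm{tag}(p^{\mathsf c})^\sharp$ for all $l\leadsto p$ in $P_1$, and $l^\sharp\succeq\mathrm{tag}(p^{\mathsf c})^\sharp$ for all $l\leadsto p$ in $P_2$;
3. whenever $u\unrhd w$ with $x\in FV(w)$ and $w\ne x$, we have $\mathrm{tag}((\lambda x.u)\,v)\succeq\mathrm{tag}(w[x:=v])^\sharp\delta$ for some substitution $\delta$ on the variables bound in $u$.

Then no minimal chain over $P$ uses $P_1$ infinitely often.

Condition (3) is the tagged subterm property, in the form in which it is established in the proof of [9, Theorem 6.20]. Note that the rules need not be tagged.

*Proof.* Take the skeletons of a minimal chain over $P$, and put $T_i=\mathrm{tag}(\overline{K_i})^\sharp\theta$. We show that $T_i\succeq T_{i+1}\delta_i$ for some substitution $\delta_i$, with an intervening $\succ$ step in place of a weak one if step $i$ uses $P_1$. By closure under substitution, the sequence $T_0,\ T_1\delta_0,\ T_2\delta_1\delta_0,\dots$ is then decreasing, and the theorem follows from well-foundedness.

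For a $\beta_1$ step, use (T2) and (1), with $\delta_i$ empty. For a $\beta_2$ step, apply (3) to $\overline{K_i}$ and $\overline{w'}$, and then apply $\theta$. The variables in the domain of $\delta$ are fresh, so the result is an instance of $T_{i+1}$.

Consider a pair step with $l\leadsto p$. Put $\gamma'(F)=\mathrm{tag}(\overline{\kappa_i(F)})\theta$ for the plain variables $F$ of $l$, and let $\gamma'$ agree with $\gamma_i$ elsewhere. In each argument of $T_i$ that is not matched by a plain variable, remove all tags and perform the reduction $s_j\to^*l_j\gamma_i$. By (1) this gives $T_i\succeq l^\sharp\gamma'$. By (2) we continue, strictly in the case of $P_1$, to $\mathrm{tag}(p)^\sharp\gamma'\delta_i$. Here $\delta_i$ replaces the loose variables by constants.

Finally, $\mathrm{tag}(p)$ and $\mathrm{tag}(\overline{e_i})$ agree outside the inert occurrences, since these have no free variable that is bound in $p$. Removing all tags from the $\gamma'$-instance of an inert occurrence $w$ gives $w\gamma_i$, which is the value of its placeholder. By (T1) and (1), therefore, $\mathrm{tag}(p)^\sharp\gamma'\succeq T_{i+1}$. ∎

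For unpacking pairs, tagging without locality is unsound, whatever notion of chain is used.

**Example 6.2.** The non-terminating system of Example 5.8 gives these pair constraints:

$$
\begin{array}{lll}
\mathsf f^\sharp(F,F)\leadsto F\,\mathsf a & \mathsf k^\sharp(\mathsf a)\leadsto\mathsf g^\sharp(\mathsf c) & \mathsf g^\sharp(x)\leadsto\mathsf k^\sharp(x)\\
\mathsf k^\sharp(\mathsf a)\leadsto\mathsf f^\sharp(\lambda x.\mathsf g^-(x),\lambda x.\mathsf h^-(x)) & \mathsf k^\sharp(\mathsf a)\leadsto\mathsf h^\sharp(\mathsf c) & \mathsf h^\sharp(x)\leadsto\mathsf k^\sharp(x)
\end{array}
$$

We use the algebras of [9, Theorem 7.4] over $\mathbb N$. There $\mathsf c$ is $0$, and an application $F\,x$ to a number denotes $\max(F(x),x)$. Let $\mathsf a$ be $1$, and let $\mathsf g,\mathsf h,\mathsf k$ be the identity. Consider two interpretations of the other symbols:

| | $\mathsf f(F,G)$ | $\mathsf f^\sharp$ | $\mathsf g^\sharp(x)$ | $\mathsf g^-(x)$ | $\mathsf h^\sharp(x)=\mathsf h^-(x)$ | $\mathsf k^\sharp(x)$ |
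|---|---|---|---|---|---|---|
| first | $\max(G(1),1)$ | $\mathsf f$ | $x+1$ | $x+1$ | $x$ | $x$ |
| second | $\max(F(1),1)$ | $\mathsf f+1$ | $0$ | $x$ | $3x+1$ | $3x$ |

Interpret each remaining tagged symbol as the sum of its untagged version, its marked version if it has one, and its arguments (evaluated at $0$ if functional). In both interpretations, every tagged symbol then dominates these quantities, as [9] requires. All rules are weakly oriented, even with tagged right-hand sides.

The first interpretation orients all six pairs weakly, and $\mathsf g^\sharp(x)\leadsto\mathsf k^\sharp(x)$ strictly. The second orients the other five strictly. So without locality, two applications of [9, Theorem 6.20] would prove termination of a non-terminating system. This happens even though we oriented all rules, and not only the formative ones.

### 6.2. Cost Algebras

A tag combines two pieces of information: the value that a function returns, and the calls that it makes. We now keep these apart.

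Fix a well-ordered set $C$ of *costs* with least element $0$. For each base type $\iota$, fix a quasi-ordered set $A_\iota$ with a least element $\bot$. Let $A_{\sigma\Rightarrow\tau}$ be the set of weakly monotonic functions $A_\sigma\to A_\tau\times C$, ordered pointwise. We write $\varphi(a)=(\varphi^v(a),\varphi^c(a))$. The least element $\bot$ of this set is the constant function with value $(\bot,0)$.

**Definition 6.3 (Cost Algebra).** A *cost algebra* assigns to each symbol $f:[\sigma_1\times\dots\times\sigma_k]\Rightarrow\tau$ weakly monotonic functions $J_f$ and $J_f^\sharp$ from $A_{\sigma_1}\times\dots\times A_{\sigma_k}$ to $A_\tau$ and to $C$, respectively. The value and the cost of a term under a valuation $\alpha$ are:

$$
\begin{array}{ll}
[\![x]\!]_\alpha=\alpha(x) & \mathrm{cost}_\alpha(x)=0\\
[\![f(\vec s\,)]\!]_\alpha=J_f([\![\vec s\,]\!]_\alpha) & \mathrm{cost}_\alpha(f(\vec s\,))=J^\sharp_f([\![\vec s\,]\!]_\alpha)\\
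[\![s\,t]\!]_\alpha=[\![s]\!]_\alpha^v([\![t]\!]_\alpha) & \mathrm{cost}_\alpha(s\,t)=[\![s]\!]_\alpha^c([\![t]\!]_\alpha)\\
[\![\lambda x.s]\!]_\alpha=a\mapsto\bigl([\![s]\!]_{\alpha[x:=a]},\,M^x_{\alpha[x:=a]}(s)\bigr)\quad & \mathrm{cost}_\alpha(\lambda x.s)=0
\end{array}
$$

Here $M^x_\alpha(s)$ is the largest cost of a subterm of $s$ in which $x$ is free, or $0$ if there is none. Whenever we evaluate a subterm of a term, the variables bound above it are given the value $\bot$.

The algebra is *compatible* with $\mathcal R$ if, for every rule $l\to r$ and every $\alpha$:

- $[\![l]\!]_\alpha\ge[\![r]\!]_\alpha$;
- $\mathrm{cost}_\alpha(l)\ge\mathrm{cost}_\alpha(w)$ for every subterm $w$ of $r$ that is not a subterm of $l$.

A pair $l\leadsto p$ is *strict* if $\mathrm{cost}_\alpha(l)>\mathrm{cost}_\alpha(p)$ for every $\alpha$ that gives $\bot$ to its loose variables.

By induction on terms, values and costs are weakly monotonic in $\alpha$, so the interpretation is well defined. If constructors have base output types and cost $0$, the second compatibility condition just says that the pairs of the first kind are weakly oriented. Nothing relates $J_f$ or $J_f^\sharp$ to its arguments, or $J_f$ to $J_f^\sharp$.

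**Lemma 6.4.**

1. Let $\alpha'(y)=[\![y\gamma]\!]_\alpha$ for all $y$. Then $[\![s\gamma]\!]_\alpha=[\![s]\!]_{\alpha'}$. If $s$ is not a variable, also $\mathrm{cost}_\alpha(s\gamma)=\mathrm{cost}_{\alpha'}(s)$.
2. In a compatible algebra, $s\to s'$ implies $[\![s]\!]_\alpha\ge[\![s']\!]_\alpha$ and $M^x_\alpha(s)\ge M^x_\alpha(s')$, for all $x$ and $\alpha$.

*Proof.* (1) Use induction on the size of $s$. Only the case $s=\lambda x.u$ needs comment. The variable $x$ is not free in the range of $\gamma$. So the subterms of $u\gamma$ in which $x$ is free are exactly the terms $w\gamma$ with $u\unrhd w$ and $x\in FV(w)$. Each such $w$ is either $x$ or not a variable, so the two maxima agree.

(2) Use induction on the position of the step. Suppose first that it is at the root. If $x$ is not free in $s'$, then $M^x_\alpha(s')=0$. Otherwise $x$ is free in $s$, so $M^x_\alpha(s)\ge\mathrm{cost}_\alpha(s)$. For the claim about $M^x$ it therefore suffices to show that each subterm of $s'$ containing $x$ either occurs in $s$ with the same cost, or has cost at most $\mathrm{cost}_\alpha(s)$.

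*Case $s=l\gamma$ and $s'=r\gamma$.* The claim about values follows from (1) and compatibility. A subterm of some $\gamma(y)$ occurs in $s$. Any other subterm of $s'$ containing $x$ is $w\gamma$ for a non-variable subterm $w$ of $r$. If $w$ is a subterm of $l$, then $w\gamma$ occurs in $s$. If not, (1) and compatibility bound its cost by $\mathrm{cost}_\alpha(s)$.

*Case $s=(\lambda y.u)\,v$ and $s'=u[y:=v]$.* The values are equal by (1). A subterm of a copy of $v$ occurs in $s$. Any other subterm of $s'$ containing $x$ is $w[y:=v]$, with $u\unrhd w$ and $w\neq y$. If $y\notin FV(w)$, it occurs in $s$. Otherwise, by (1), its cost is at most $M^y_{\alpha[y:=[\![v]\!]_\alpha]}(u)=\mathrm{cost}_\alpha(s)$.

Now let the step be inside an immediate subterm. If $s=\lambda z.u$, the induction hypothesis for the value of $u$ and for $M^z(u)$ gives the claim about values. The hypothesis for $M^x(u)$, with $z$ valued $\bot$, gives the other claim. If $s$ is an application or has the form $f(\vec s\,)$, then neither its value nor its cost increases, by monotonicity. Since $FV(s')\subseteq FV(s)$, the induction hypothesis also gives the claim about $M^x$. ∎

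**Theorem 6.5.** Let $\mathcal R$ be an arbitrary AFS with a compatible cost algebra. Then no chain uses strict pairs infinitely often.

*Proof.* Give all variables the value $\bot$. We show that the cost of $t_i$ never increases along a chain, and that it decreases at every strict pair. As $C$ is well-ordered, this suffices.

In a pair step, $t_i\to_{in}^*l\gamma_i$. By Lemma 6.4(2) and monotonicity, $\mathrm{cost}(t_i)\ge\mathrm{cost}(l\gamma_i)$. Next, $\mathrm{cost}(l\gamma_i)\ge\mathrm{cost}(p\gamma_i)$ by Lemma 6.4(1) and compatibility. For a pair of the first kind we use the condition on costs, and for one of the second kind the condition on values. The inequality is strict if the pair is.

In a $\beta_1$ step, $t_i$ and $t_{i+1}$ are applications with the same last argument, and their function parts have equal values. So their costs are equal. In a $\beta_2$ step,

$$\mathrm{cost}(t_i)=M^x_{\bot[x:=[\![v]\!]]}(u)\ \ge\ \mathrm{cost}_{\bot[x:=[\![v]\!]]}(w)=\mathrm{cost}(t_{i+1}).\qquad∎$$

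Compatibility concerns all rules, including those whose pairs have been removed earlier in a proof. This is necessary. In Example 5.8, take a one-point carrier, $J^\sharp_{\mathsf k}=1$, $J^\sharp_{\mathsf g}=J^\sharp_{\mathsf h}=0$ and $J^\sharp_{\mathsf f}(F,G)=F^c(\bot)$. The loop gives a chain that uses just two pairs. Both are weakly oriented, and one of them strictly.

## 7. Algorithm

*This section combines the results and applies them to the running example.*

Call a set of pairs *removable* from $P$ if every minimal chain over $P$ uses it only finitely often. Theorems 6.1 and 6.5 provide removable sets. Define removability from a set $S$ of static pairs in the same way, using minimal static chains. Here the usual techniques for non-collapsing pairs apply: the dependency graph, the subterm criterion, and reduction pairs with argument filterings and usable rules.

1. Complete $\mathcal R$ and put $P:=DP(\mathcal R)$.
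2. Delete removable sets from $P$ until all remaining pairs are plain.
3. Put $S:=S(P)$.
4. Repeat the following, in any order:
   - delete a removable set from $S$;
   - delete a removable set from $P$, and replace $S$ by $S\cap S(P)$.
5. If $S$ becomes empty, report termination.

**Theorem 7.1.** If the algorithm reports termination, then $\mathcal R$ is terminating.

*Proof.* Otherwise there is a minimal chain, by Theorem 4.4. After step 2, a tail of it lies over $P$. By Theorem 5.5 this tail has a thread over $S(P)$, which is a minimal static chain. After each deletion in step 4, some tail of the same chain lies over $P$, and the corresponding tail of the same thread lies over $S$. So $S$ never becomes empty. ∎

Deleting only from $P$ is the dynamic method. Deleting only from $S$ is the static method for minimal chains. In between, a plain pair without static pairs never has to be oriented strictly.

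**Example 7.2.** Both earlier methods have difficulty with $\mathcal R_0$. Even without the rule for $\mathsf{run}$, there is an infinite static chain, because $\mathsf I(\mathsf{minus}(\mathsf s(\mathsf s(0)),\mathsf s(0)))\to_{in}^*\mathsf I(\mathsf s(0))$.

For the dynamic method, the algebras and path orderings of [9] must satisfy $\mathsf{minus}(x,y)\succeq y$ and $\mathsf I(x)\succeq\mathsf I^\sharp(x)$. If pairs (2) and (6) are oriented, then

$$\mathsf I^\sharp(\mathsf s(n))\succeq\mathsf{twice}^\sharp(\lambda x.\mathsf I(\mathsf{minus}(x,\mathsf s(n))),n)\succeq\mathsf I(\mathsf{minus}(n,\mathsf s(n)))\succeq\mathsf I^\sharp(\mathsf s(n)).$$

So neither pair can be oriented strictly. The same cycle appears with tags.

Now take the cost algebra with $A_N=C=\mathbb N$, a one-point set $A_B$, and:

$$
\begin{array}{ll}
J_0=0,\quad J_{\mathsf s}(x)=x+1 & J^\sharp_{\mathsf I}(x)=J^\sharp_{\mathsf{run}}(x)=x\\
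J_{\mathsf{minus}}(x,y)=J_{\mathsf I}(x)=J_{\mathsf{run}}(x)=x & J^\sharp_{\mathsf{twice}}(F,n)=\max\bigl(F^c(n),F^c(F^v(n))\bigr)\\
J_{\mathsf{twice}}(F,n)=F^v(F^v(n)) & J^\sharp_{\mathsf{rec}}(n,z,G)=\max\bigl(G^c(n),(G^v(n))^c(\bot)\bigr)\\
J_{\mathsf{code}}(F)=\max(F^v(0),F^c(0)+1)\quad & J^\sharp_f=0\text{ for the other symbols}
\end{array}
$$

The abstraction in the $\mathsf I$ rule has value $a\mapsto(a,a)$. Both sides of that rule have value $n+1$. Its left-hand side has cost $n+1$, and the right-hand sides of pairs (2), (3) and (4) have costs $n$, $0$ and $0$. For pair (7) we have $J_{\mathsf{code}}(F)>F^c(0)$. The remaining compatibility conditions follow directly from the definitions and monotonicity. By Theorem 6.5, pairs (2), (3), (4) and (7) are removable.

The six remaining pairs are plain. Four of them are collapsing, but the only static pairs are (1) and (10). Both pass to a strict subterm in the first argument. That argument terminates in a minimal static chain, so both pairs are removable by the subterm criterion. Hence $\mathcal R_0$ is terminating.

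## 8. Conclusion

In every AFS, a minimal dynamic chain that eventually stops unpacking functions contains a static chain. This gives an exact termination criterion for all AFSs in which static and dynamic arguments can be applied to the same chain. For systems without unpacking it gives an exact criterion by non-collapsing pairs. It also frees tagging from locality for plain pairs. Cost algebras dispense with the subterm property for all pairs.

Some limits remain. Unpacking pairs must be treated dynamically, and the examples show that they cannot simply be omitted from the exact criterion. Threads have terminating arguments, but we have not shown that these are computable. Our results therefore do not subsume the static soundness theorem for accessible function passing systems or the computable subterm criterion of [7]. We make no completeness claim for cost algebras, and the algorithm has not been implemented.
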